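# Robust Decidability for Multi-Agent Knowing How Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a general decidability theorem for logics of *knowing how* over linear plans. Success may be any regular property of executions, agents may be uncertain about both states and plans, and knowing how may be individual, distributed or common. The language may also contain *knowing that*, common knowledge and propositional dynamic logic. Satisfiability is in ExpSpace; it is in ExpTime without named actions, and in NP when all modalities are global. These bounds are tight. We also axiomatize the case of strongly executable plans, and show that the logic becomes undecidable when knowing how is replaced by plain ability.

## 1 Introduction

Epistemic logic [6] describes what agents know about facts and about one another, and propositional dynamic logic (PDL) describes what their actions do. *Knowing how* involves both, together with a quantifier: there must be one plan that works in every situation the agent considers possible [11, 19]. Such a quantifier easily destroys decidability, so a basic question is how much a decidable logic of knowing how can say.

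Wang [22] packed the quantifier into a modality $\mathsf{Kh}(\psi,\varphi)$, true when some sequence of actions is *strongly executable* at all $\psi$-states and takes them only to $\varphi$-states. Variants change the conditions on executions [12, 14]. Areces, Fervari, Saravia and Velázquez-Quesada [3] added agents who cannot tell some plans apart, and proved their logic NP-complete. They asked about the complexity of Wang's logic, about other notions of executability, and about distributed and common knowing how. The first question was recently settled: after a $\Sigma_2^p$ bound [2], satisfiability was shown to be NP-complete [1]. That work asks, in turn, about other knowing how logics.

These results each concern one notion of success, in a language that cannot name actions and in which knowing how is global. Such a language cannot describe the effects of an action, or say that one agent is unsure whether another knows how to do something. Knowing how has been combined with knowing that for adaptive strategies and several other classes of plans [7, 13, 15, 17], again without named actions. The logic of [16] does name actions, and expresses plan existence for one agent over a given finite set of them.

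This paper lifts these restrictions together, for linear plans. We treat every notion of success that a finite automaton can evaluate on the executions of a plan.

**Our contributions.** *(i)* For every finite set of such notions, the logic of knowing how, knowing that and PDL is decidable in ExpSpace, with distributed and common versions of both kinds of knowledge. It is ExpSpace-hard already for strong executability. *(ii)* Without named actions it is ExpTime-complete for two or more agents. Its global fragment is NP-complete, even with public announcements. This contains the NP bounds of [1, 3] and settles satisfiability for the executability variants and group notions proposed there, as defined below. *(iii)* We axiomatize Wang's modality and its epistemic versions over the logic of knowledge and programs. *(iv)* We show that the epistemic part of the modality is essential: if a plan only has to work at the current state, satisfiability becomes undecidable.

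Several ingredients are borrowed. Fresh actions for true $\mathsf{Kh}$-formulas come from the canonical models of [22, 3]. Using a separate counterexample for each value of a quantified variable is familiar from bundled first-order modal logic [20]. Type elimination is due to Pratt [21], and our search through sets of types resembles the model checking procedure of [4]. The main new step is a finite summary of how a successful plan interacts with all the plans that have to fail.

**Outline.** Section 2 defines the logic. Section 3 characterizes satisfiability by finite certificates and derives the complexity bounds, the axiomatization and the comparison with ability. Section 4 concludes.

## 2 A logic of knowing how, knowing that and action

Fix a countable set $\mathsf{Prop}$ of propositional symbols and a finite non-empty set $\mathsf{Agt}$ of agents. As in [3], the set $\mathsf{Act}$ of actions is countably infinite. A *group* is a non-empty set of agents. A *plan* is a word $\sigma\in\mathsf{Act}^*$, and $\sigma_j$ is its prefix of length $j$.

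**Definition 1 (Models).** A *repertoire* $S$ gives each agent $i$ a partition $S_i$ of a non-empty set $P_i\subseteq\mathsf{Act}^+$. A *model* $M=\langle W,R,\approx,S,V\rangle$ has a non-empty set $W$ of states, a relation $R_a$ on $W$ for each action, an equivalence relation $\approx_i$ on $W$ for each agent, a repertoire $S$ and a valuation $V$.

Here $P_i$ contains the plans available to $i$, and she cannot distinguish plans in the same cell of $S_i$.

**Definition 2 (Perspectives).** A *state perspective* $e$ is one of $U$, $D_G$, $C_G$, for $G$ a group. It determines an equivalence relation:
$$\approx_U\;=W\times W,\qquad \approx_{D_G}\;=\bigcap_{i\in G}\approx_i,\qquad \approx_{C_G}\;=\Big(\bigcup_{i\in G}\approx_i\Big)^*.$$
A *plan perspective* $f$ is one of $\mathrm{id}$, $D_G$, $C_G$. It determines a family $S_f$ of pairwise disjoint sets of plans:

- $S_{\mathrm{id}}=\{\{\sigma\}\mid\sigma\in\mathsf{Act}^*\}$.
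- $S_{D_G}$ consists of the non-empty sets $\bigcap_{i\in G}\pi_i$, where $\pi_i\in S_i\cup\{\mathsf{Act}^+\setminus P_i\}$ for all $i\in G$, and $\pi_i\in S_i$ for at least one $i$.
- $S_{C_G}$ consists of the minimal non-empty sets that are unions of cells of $S_i$ for every $i\in G$.

Thus $D_G$ pools the members' distinctions, while $C_G$ accumulates their confusions. For $G=\{i\}$ they coincide, and we write $i$.

**Definition 3 (Regular notions).** A $k$-ary *regular notion of success* is a tuple $N=\langle Q,\iota,\delta,\mathcal F\rangle$, where $Q$ is finite,
$$\iota:\{0,1\}^k\to Q,\qquad \delta:\{0,1\}^k\times 2^Q\to Q,\qquad \mathcal F\subseteq 2^Q.$$
Given $k$ formulas as arguments, let $\lambda(w)$ list their truth values at $w$. The *value* of a plan at $w$ is given by
$$v(w,\epsilon)=\iota(\lambda(w)),\qquad v(w,a\sigma)=\delta\big(\lambda(w),\{v(u,\sigma)\mid u\in R_a(w)\}\big).$$
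A set $\pi$ of plans *succeeds* at $w$ if $\{v(w,\sigma)\mid\sigma\in\pi\}\in\mathcal F$, and *fails* otherwise.

For example, strong executability is the following binary notion $\mathrm{SE}$. Let $Q=\{0,1\}^2$ and $\iota(x,y)=(x,y)$. Let $\delta((x,y),B)=(x,z)$, where $z=1$ iff $B$ is non-empty and all its members have second component 1. Put $F\in\mathcal F$ iff $(1,0)\notin F$. With arguments $\psi,\varphi$, success at a $\psi$-state means that no execution gets stuck and all executions end in $\varphi$-states.

More generally, consider the tree of partial executions of a plan, labeled with the truth values of the arguments and with a mark on completed executions. Every $\mu$-calculus property of this tree can be evaluated as in Definition 3: put the formula in guarded form, and take as value the set of true formulas in its closure. The family $\mathcal F$ can require such properties of all or of some plans in $\pi$, in any Boolean combination. This covers:

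- *weak executability*: some execution completes, and all completed executions reach the goal;
- the requirement that only *some* plan in $\pi$ be strongly executable [3];
- constraints on intermediate states [14];
- reaching the goal whenever an execution stops [12].

**Definition 4 (Syntax and semantics).** Fix a finite set $\mathcal N$ of regular notions. A *basic program* $x$ is an action $a$, a group $H$, or $U$. These denote $R_a$, $\approx_{D_H}$ and $\approx_U$, respectively. A *program* $\alpha$ is a finite automaton whose transitions carry basic programs or tests $\varphi?$. The language $\mathcal L$ is given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle x\rangle\varphi\mid\langle\alpha\rangle\varphi\mid \mathsf{Kh}^N_{e,f}(\varphi_1,\dots,\varphi_k),$$
with $N\in\mathcal N$ of arity $k$. Diamonds are interpreted as in PDL, and
$$M,w\models\mathsf{Kh}^N_{e,f}(\varphi_1,\dots,\varphi_k)\quad\text{iff}\quad\text{some }\pi\in S_f\text{ succeeds at every }u\approx_e w.$$

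We also write programs as regular expressions. The box $[e]$ of each $\approx_e$ is definable, so $\mathcal L$ contains individual, distributed and common knowledge. Repeated subformulas count only once in the size of a formula.

The fragment $\mathcal L_{\mathrm{ep}}$ consists of the formulas that name no action. The *global* fragment $\mathcal L_{\mathrm{gl}}$ uses only the modalities $\langle U\rangle$ and $\mathsf{Kh}^N_{U,f}$. Wang's modality is $\mathsf{Kh}^{\mathrm{SE}}_{U,\mathrm{id}}$, and that of [3] is $\mathsf{Kh}^{\mathrm{SE}}_{U,i}$.

**Remark 5.** In [3], $P_i$ may contain $\epsilon$. This does not affect satisfiability in that language, or in its variants with the notions listed above, since $\epsilon$ can be replaced by a fresh action denoting the identity.

**Remark 6.** The finite model property fails in general. Let $N$ say that some completed execution ends in a state satisfying the argument, and consider
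$$[U]\big(\langle a\rangle\top\wedge(\neg p\to[a;a^*]p)\big)\wedge\neg\mathsf{Kh}^N_{U,\mathrm{id}}(p).$$
This holds on $\mathbb Z$, with $a$ as successor, all other actions empty, and $p$ false only at 0. In a model with $m$ states, there would be a state all of whose $a^m$-paths end in $\neg p$. Removing a loop from such a path and extending it again to length $m$ gives a contradiction.

## 3 Deciding satisfiability

We will give each true $\mathsf{Kh}$-formula a witness made of private actions. The difficulty is that false formulas quantify over these actions too. A plan may follow one witness for a while, switch to a named action, and continue with another witness. We first show that finitely much information about a witness accounts for all such interactions.

### 3.1 Certificates

Take $N,N'\in\mathcal N$, of arities $k,k'$. Think of $N$ as the notion of a false formula and of $N'$ as that of a true one. A *label* is an element of $\{0,1\}^k\times\{0,1\}^{k'}$; $N$ reads its first component and $N'$ its second. Let $\Lambda$ be a set of labels.

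A *tree for $\sigma$* is a finite $\Lambda$-labeled tree of height at most $|\sigma|$. Its value under either notion is computed bottom-up, using $\iota$ at depth $|\sigma|$ and $\delta$ at all other nodes. A *$\pi$-forest at $\ell$* consists of one tree for each $\sigma\in\pi$, all with root label $\ell$. A subset of $\pi$ succeeds or fails in the forest according to the values of its trees. Define:

- $\mathrm{Win}(\pi)$: the labels at which there is a $\pi$-forest where $\pi$ succeeds under $N'$.
- $\mathrm{Lose}(\rho)$: the labels at which there is a $\rho$-forest where $\rho$ fails under $N$.
- $\mathrm{Sep}(\rho,\pi)$: the labels at which there is a $(\rho\cup\pi)$-forest where both happen.

Let $Q$ be the set of values of $N$. For $\tau\in\pi$, $1\le j\le|\tau|$ and $Y\subseteq\Lambda\times Q$, let $O_{\pi,\tau,j}(Y)$ consist of the pairs $(\ell,q)$ obtainable as follows. Take a $\pi$-forest at $\ell$ where $\pi$ succeeds under $N'$. In the tree for $\tau$, give each node at depth $j$ a value that, paired with the node's label, belongs to $Y$. Propagate these values upwards with the function $\delta$ of $N$, obtaining $q$ at the root.

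This operator describes a plan that follows $\tau$ for $j$ steps and then behaves as allowed by $Y$.

**Definition 7 (Signatures).** The *signature of $\pi$* in a repertoire $S$ records, for all $N,N',\Lambda$:

- the set $\mathrm{Win}(\pi)$;
- the set of functions $O_{\pi,\tau,j}$;
- for each $f\ne\mathrm{id}$, the family $\{\mathrm{Sep}(\rho,\pi)\mid\rho\in S_f\}$.

The *signature of $S$* records, for each $f$, the set of signatures of members of $S_f$. For $f\neq\mathrm{id}$ and all $N,N',\Lambda$, it also records $\{\mathrm{Lose}(\rho)\mid\rho\in S_f\}$.

Each entry ranges over a finite set determined by $\mathcal N$ and $\mathsf{Agt}$. Hence *there are finitely many signatures, independently of the input formula*. Our algorithms contain the list of signatures of repertoires as a fixed table.

Now fix a formula $\varphi_0$, and call the actions occurring in it *named*. Write $\alpha_s$ for the automaton $\alpha$ started at state $s$. Let $\Sigma$ be the least set that contains $\varphi_0$, is closed under subformulas (including tests), and contains $\langle\alpha_s\rangle\psi$ and $\langle x\rangle\langle\alpha_s\rangle\psi$ whenever it contains $\langle\alpha\rangle\psi$, for all states $s$ and basic programs $x$ of $\alpha$. Its size is polynomial.

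The letters $\theta,\eta,\zeta$ range over $\mathsf{Kh}$-formulas in $\Sigma$. The perspectives of $\theta$ are $e_\theta$ and $f_\theta$, and $\theta$ is *global* if $e_\theta=U$.

**Definition 8 (Types).** A *type* over $S$ is a set $t\subseteq\Sigma$ together with, for each $\eta\in t$, the signature $t(\eta)$ of a member of $S_{f_\eta}$. For formulas in $\Sigma$, we require:

1. $t$ respects the Boolean connectives.
2. If $x$ is not an action and $\psi\in t$, then $\langle x\rangle\psi\in t$.
3. $\langle\alpha_s\rangle\psi\in t$ in each of these cases: $s$ is final and $\psi\in t$; there is a transition $(s,\chi?,s')$ with $\chi,\langle\alpha_{s'}\rangle\psi\in t$; there is a transition $(s,x,s')$ with $\langle x\rangle\langle\alpha_{s'}\rangle\psi\in t$.

Choose $\pi_{t,\eta}\in S_{f_\eta}$ with signature $t(\eta)$, depending only on $\eta$ and $t(\eta)$. Two types *agree* on $\eta$ if both omit it, or both contain it with the same signature.

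Let $\mathrm{up}(D_G)$ be the set of groups containing $G$, and $\mathrm{up}(C_G)$ the set of groups meeting $G$. Write $e\le e'$ if $e'=U$, or if neither is $U$ and $\mathrm{up}(e)\subseteq\mathrm{up}(e')$. This implies ${\approx_e}\subseteq{\approx_{e'}}$. Define:

- $t\to_a t'$ iff, for all $\langle a\rangle\psi\in\Sigma$, $\psi\in t'$ implies $\langle a\rangle\psi\in t$.
- $t\to_H t'$ iff they agree on all $\langle H'\rangle\psi\in\Sigma$ with $H'\subseteq H$, and on all non-global $\eta$ with $H\in\mathrm{up}(e_\eta)$.
- $t\to_U t'$ iff they agree on all $\langle U\rangle\psi\in\Sigma$ and all global $\eta$.

Let $T$ be a set of pairwise $\to_U$-related types. Put $[t]_U=T$. For $e\neq U$, let $[t]_e$ be the set of types reachable from $t$ within $T$ by edges $\to_H$ with $H\in\mathrm{up}(e)$.

The *$\theta$-pattern* of a type records which arguments of $\theta$ it contains. Given $\theta$ and $\eta$, the two patterns form a label, and we take $\Lambda$ to be the set of labels occurring in $T$. When only one formula is involved, we use it twice. Through these labels, we regard Win, Lose and Sep as subsets of $T$, and $O_{\pi,\tau,j}$ as an operator on subsets of $T\times Q$. Equivalently, we use trees labeled with types from $T$.

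Let $\theta$ have notion $\langle Q,\iota,\delta,\mathcal F\rangle$, which we apply to types through their $\theta$-patterns. For $B\subseteq T\times Q$, let $\mathrm{val}(B)$ be its projection to $Q$. Put
$$Y_\epsilon=\{(t,\iota(t))\mid t\in T\},\qquad O_*(Y)=\{(t,\delta(t,\mathrm{val}(B)))\mid t\in T,\ B\subseteq Y\}.$$
For a named action $a$, define $O_a(Y)$ like $O_*(Y)$, with two further requirements on $B$:

- $t\to_a t'$ for every type $t'$ occurring in $B$;
- for every $\langle a\rangle\psi\in t$, some type occurring in $B$ contains $\psi$.

Let $\mathcal Y_\theta$ be the least family containing $Y_\epsilon$ and closed under $O_*$, all $O_a$, and all $O_{\pi,\tau,j}$ where $\pi=\pi_{t,\eta}$ for a global $\eta\in t\in T$. A set $Y$ *refutes $\theta$ at $t$* if it contains some $(t',q)$ with $t'\in[t]_{e_\theta}$ and $\{q\}\notin\mathcal F$.

**Definition 9 (Certificates).** The pair $(S,T)$ is a *certificate* for $\varphi_0$ if some type in $T$ contains $\varphi_0$ and every $t\in T$ satisfies the following.

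- **(C1)** If $\langle x\rangle\psi\in t$, there is an $x$-edge in $T$ from $t$ to a type containing $\psi$. Likewise for $\langle\alpha\rangle\psi$ and $\alpha$-paths, with tests read by membership.
- **(C2)** If $\eta\in t$, then $t\in\mathrm{Win}(\pi_{t,\eta})$.
- **(C3)** Suppose $\theta\notin t$, $f_\theta\ne\mathrm{id}$ and $\rho\in S_{f_\theta}$. Then $[t]_{e_\theta}$ meets $\mathrm{Lose}(\rho)$. It also meets $\mathrm{Sep}(\rho,\pi_{t,\eta})$ for every $\eta\in t$ with $e_\theta\le e_\eta$.
- **(C4)** Suppose $\theta\notin t$, $f_\theta=\mathrm{id}$ and $Y\in\mathcal Y_\theta$. Then $Y$ refutes $\theta$ at $t$. So does every $O_{\pi,\tau,j}(Y)$ with $\pi=\pi_{t,\eta}$, $\eta\in t$ and $e_\theta\le e_\eta$.

These conditions depend on $S$ and on the sets $\pi_{t,\eta}$ only through their signatures.

**Proposition 10.** *Every satisfiable formula has a certificate.*

*Proof.* Let $M$ satisfy $\varphi_0$, and take its repertoire $S$. For each $\eta$ and each $e_\eta$-class where $\eta$ holds, choose one witness. Let $\mathrm{tp}(w)$ consist of the formulas of $\Sigma$ true at $w$, with the signatures of the chosen witnesses. Let $T$ be the set of these types.

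The map $\mathrm{tp}$ preserves edges and sends the $e$-class of $w$ into $[\mathrm{tp}(w)]_e$. This gives (C1). To check the other conditions at $\mathrm{tp}(w)$, we may use the witnesses chosen at $w$, since only signatures matter.

The execution trees at a state, labeled with types, provide forests. They can be made finite by keeping, at each node, one child for each combination of the values under consideration. This gives (C2). For (C3), the set $\rho$ fails at some $u\approx_{e_\theta}w$. If $e_\theta\le e_\eta$, the witness for $\eta$ at $w$ succeeds at $u$. The execution trees at $u$ provide the required forests.

For (C4), put $Z_\sigma=\{(\mathrm{tp}(u),v(u,\sigma))\mid u\in W\}$, with values computed for $\theta$. We have $Z_\epsilon=Y_\epsilon$. Also $Z_{a\sigma}\subseteq O_*(Z_\sigma)$ for every $a$, and $Z_{a\sigma}\subseteq O_a(Z_\sigma)$ for named $a$. If a witness $\pi$ for $\eta$ succeeds at $u$ and $\tau\in\pi$, then
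$$(\mathrm{tp}(u),v(u,\tau_j\sigma))\in O_{\pi,\tau,j}(Z_\sigma).\tag{1}$$
To see this, take the execution trees of $\pi$ at $u$, and give each state at depth $j$ in the tree for $\tau$ its value for $\sigma$.

A witness for a global formula succeeds everywhere, and all operators are monotone. By induction, every $Y\in\mathcal Y_\theta$ therefore contains some $Z_\sigma$. Suppose $\theta$ is false at $w$. Then $\{\sigma\}$ fails somewhere in the $e_\theta$-class of $w$, so $Y$ refutes $\theta$ at $\mathrm{tp}(w)$. The set $\{\tau_j\sigma\}$ also fails somewhere in that class, so (1) gives the second part of (C4). ∎

### 3.2 From certificates to models

Fix a certificate $(S,T)$. We build a forest of states, each with a type $\mathrm{tp}(u)\in T$, by adding new roots and new leaves. Edges carry groups or *letters*, and the letters will be the actions of the model. An edge labeled with a group or named action $x$ always respects $\to_x$. The valuation is read from the types.

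Let $\approx_i$ be the equivalence relation generated by edges whose group contains $i$. Simple paths in a forest are unique. Hence, for $e\neq U$, the $e$-classes are the components formed by edges with labels in $\mathrm{up}(e)$. Classes grow during the construction but never merge. All states of an $e_\eta$-class agree on $\eta$.

**Private actions.** A *block* is a pair $d=(c,\eta)$, where $c$ is an $e_\eta$-class whose types contain $\eta$. It is *active* at the states of $c$, and *global* if $\eta$ is. Write $\pi_d$ for the set $\pi_{t,\eta}$ shared by these states. We add one spare block, non-global and active nowhere, with $\pi_d=\varnothing$.

When a block $d$ comes into existence, we create new letters to form a copy
$$\sigma^d=(d,\sigma,1)(d,\sigma,2)\cdots(d,\sigma,|\sigma|)$$
of every $\sigma\in\mathsf{Act}^*$. The letters of the model are these triples and the named actions. Its repertoire is
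$$S'_i=\{\rho^d\mid\rho\in S_i,\ d\text{ a block}\},\qquad\text{where }\rho^d=\{\sigma^d\mid\sigma\in\rho\}.$$
Different blocks give disjoint copies of $\mathsf{Act}^+$. So, by Definition 2, $S'_f$ consists of the copies of members of $S_f$, for every $f\ne\mathrm{id}$.

To *attach a forest at $u$ in block $d$*, identify its roots with $u$ and make its other nodes new states. In the tree for $\sigma$, label the edges entering depth $j$ with $(d,\sigma,j)$.

A letter is *reserved at $u$* if it is a named action, or is $(d,\tau,1)$ with $d$ active at $u$ and $\tau\in\pi_d$. When creating a state, we may declare a named action or a block *settled* there.

**The construction.** Start with one root of each type in $T$. Perform $\omega$ rounds of the following two steps, applied to the states present at the start of the round.

*Step 1.* For each state $u$ not yet treated by this step:

- (a) For each group $H$ and each edge $\mathrm{tp}(u)\to_H t'$ in $T$, add an $H$-child of type $t'$.
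- (b) Do the same for each named action not settled at $u$.
- (c) For each block $d$ that is active and not settled at $u$, attach in block $d$ a forest where $\pi_d$ succeeds. It exists by (C2).

*Step 2.* Take each state $w$, each $\theta\notin t=\mathrm{tp}(w)$, and each $\rho\in S'_{f_\theta}$ whose letters existed at the start of the round. We add a new state $u\approx_{e_\theta}w$ at which $\rho$ fails, as follows.

We can *place* a new state $u$ of any type in $[t]_{e_\theta}$. If $e_\theta=U$, make it a new root. Otherwise, put it at the end of a new non-empty path from $w$ that follows edges of $T$ with labels in $\mathrm{up}(e_\theta)$.

Say that $d=(c,\eta)$ *covers* $(w,\theta)$ if $w\in c$ and $e_\theta\le e_\eta$. Such a block is active at $u$, and every global block covers $(w,\theta)$. If a given existing block does not cover $(w,\theta)$, we can place $u$ so that this block is inactive there. This is automatic for the spare block, and when $e_\theta=U$ or $w\notin c$. In the remaining case, begin the path with an edge labeled in $\mathrm{up}(e_\theta)\setminus\mathrm{up}(e_\eta)$, leading to another state of type $t$.

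*Case $f_\theta\neq\mathrm{id}$.* Write $\rho=\rho_0^d$ and use (C3).

- If $d$ covers $(w,\theta)$, place $u$ with a type in $\mathrm{Sep}(\rho_0,\pi_d)$. Attach the corresponding forest in block $d$, and settle $d$ at $u$.
- Otherwise, place $u$ with a type in $\mathrm{Lose}(\rho_0)$ and with $d$ inactive. Attach the corresponding forest in block $d$.

*Case $f_\theta=\mathrm{id}$.* A word $\sigma$ *starts in $d$* if its first letter is $(d,\tau,1)$ with $\tau\in\pi_d$. We then write $\sigma=(\tau^d)_j\,\sigma'$ with $j$ maximal. Starting from $Y_\epsilon$, define $Y_\sigma\in\mathcal Y_\theta$ by
$$Y_\sigma=\begin{cases}O_a(Y_{\sigma'})&\text{if }\sigma=a\sigma'\text{ with }a\text{ named},\\ O_{\pi_d,\tau,j}(Y_{\sigma'})&\text{if }\sigma=(\tau^d)_j\,\sigma'\text{ starts in a global block }d,\\ O_*(Y_{\sigma'})&\text{otherwise, where }\sigma=b\sigma'\text{ for a letter }b.\end{cases}$$

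Let $u$ be a new state with $(\mathrm{tp}(u),q)\in Y_\sigma$. Suppose that no outgoing edge of $u$ carries a reserved letter or the first letter of $\sigma$, and that $\sigma$ does not start in a non-global block active at $u$. The following procedure *realizes* $q$ as the value of $\sigma$ at $u$. It does nothing if $\sigma=\epsilon$.

- In the first and third cases, take a set $B$ witnessing $(\mathrm{tp}(u),q)\in Y_\sigma$. For each $(t',q')\in B$, add a child of type $t'$ along the first letter of $\sigma$, and realize $q'$ for $\sigma'$ there. In the first case, settle $a$ at $u$. In the third, the letter is not reserved at $u$.
- In the second case, attach a witnessing forest in block $d$ and settle $d$ at $u$. At each node of depth $j$ in the tree for $\tau$, realize its assigned value for $\sigma'$.

The recursive calls meet the hypotheses. They occur at new states entered by a letter. The non-global classes of these states are new, so their blocks do not occur in $\sigma$. Moreover, the only edges already leaving a node at depth $j$ carry $(d,\tau,j+1)$. This letter is not reserved, and it does not begin $\sigma'$ because $j$ is maximal.

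Now let $\rho=\{\sigma\}$ and use (C4).

- If $\sigma$ starts in a non-global block $d$ that covers $(w,\theta)$, take a refuting pair $(t',q)\in O_{\pi_d,\tau,j}(Y_{\sigma'})$. Place $u$ with type $t'$, and proceed as in the second case of the procedure.
- Otherwise, take a refuting pair $(t',q)\in Y_\sigma$. Place $u$ with type $t'$ so that the non-global block in which $\sigma$ starts, if any, is inactive. Realize $q$ for $\sigma$ at $u$.

This completes the construction. Each round adds countably many states and letters. We may therefore identify the new letters with the unnamed actions of $\mathsf{Act}$, obtaining a model $M'$.

**Lemma 11 (Truth lemma).** *For every subformula $\varphi$ of $\varphi_0$, we have $M',u\models\varphi$ iff $\varphi\in\mathrm{tp}(u)$.*

*Proof.* It suffices to check each semantic clause with its arguments and tests read by membership. The result then follows by induction on $\varphi$. The Boolean cases are immediate.

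*Knowing how.* Once the operation creating a state is finished, that state receives outgoing letter edges only in Steps 1(b) and 1(c). These edges carry reserved letters whose action or block is not settled. At each state along the executions specified in Step 2, the next letter is unreserved, or its action or block is settled. Hence these executions are never altered.

If $\theta\notin\mathrm{tp}(w)$, every member of $S'_{f_\theta}$ is eventually treated in Step 2. Each fails somewhere in the class of $w$, so $\theta$ is false at $w$.

If $\eta\in\mathrm{tp}(w)$, let $d=(c,\eta)$ with $w\in c$. Every $u\in c$ receives exactly one forest in block $d$ containing trees for $\pi_d$, and $\pi_d$ succeeds in it. For $\tau\in\pi_d$, no other edge at $u$ carries the reserved letter $(d,\tau,1)$. A node at depth $j\ge1$ of the tree for $\tau$ receives no further edge labeled $(d,\tau,j+1)$, since this letter is not reserved and a call of the procedure at that node uses other letters. Thus the tree is exactly the execution tree of $\tau^d$ at $u$. Hence $(\pi_d)^d\in S'_{f_\eta}$ witnesses $\eta$.

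*Diamonds.* Related states have related types. By Definition 8, an $x$-edge or $\alpha$-path from $u$ to a state whose type contains $\psi$ therefore puts the corresponding diamond in $\mathrm{tp}(u)$.

For the converse, call a state *plain* if no named action is settled there. The initial roots and the children from Steps 1(a) and 1(b) are plain. Thus every edge $\mathrm{tp}(u)\to_x t'$ is matched by a plain $x$-successor of $u$, unless $x$ is settled at $u$. In particular, every path in $T$ can be followed from a plain state of its initial type. Basic diamonds now follow from (C1), or from the definition of $O_a$ when $a$ is settled.

For $\langle\alpha_s\rangle\psi\in\mathrm{tp}(u)$, take the path given by (C1). It can be followed from $u$ unless its first non-test step is an action $a$ settled at $u$. In that case, let $s'$ be the automaton state after this step. By Definition 8, $\langle a\rangle\langle\alpha_{s'}\rangle\psi\in\mathrm{tp}(u)$. By the definition of $O_a$, some $a$-child has $\langle\alpha_{s'}\rangle\psi$ in its type. The word realized at this child is shorter than the word realized at $u$, so induction on that length finishes the proof. ∎

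Proposition 10 and Lemma 11 give the characterization.

**Theorem 12.** *A formula of $\mathcal L$ is satisfiable iff it has a certificate.*

### 3.3 Complexity

We now bound the cost of finding a certificate.

**Proposition 13.** *Conditions (C1)–(C4) can be checked in space polynomial in $|T|+|\Sigma|$. If no action is named, they can be checked in time polynomial in $|T|+|\Sigma|$.*

*Proof.* Conditions (C1)–(C3) require graph reachability and table look-ups. Each $O_{\pi,\tau,j}$ is also given by the table. To compute $O_a(Y)$ or $O_*(Y)$, test, for each $t$ and $Q'\subseteq Q$, the largest permitted $B\subseteq Y$ whose values lie in $Q'$. This takes polynomial time because $Q$ is fixed.

A violation of (C4) can be found by guessing successive operators and storing only the current $Y$. Savitch's theorem gives the space bound.

Without named actions, every $Y\in\mathcal Y_\theta$ has the following property:

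> $(\dagger)$ For some $\zeta$, membership of $(t,q)$ in $Y$ depends only on $q$ and on the $\theta$- and $\zeta$-patterns of $t$.

Indeed, take $\zeta=\theta$ for $Y_\epsilon$ and for results of $O_*$. Otherwise take the formula whose witness supplied the last operator. For each $\zeta$ there are boundedly many such sets. Hence $|\mathcal Y_\theta|=O(|\Sigma|)$, and the whole family can be computed in polynomial time. ∎

**Proposition 14.** *Every satisfiable formula of $\mathcal L_{\mathrm{gl}}$ has a certificate with $O(|\Sigma|^3)$ types.*

*Proof.* Given a certificate $(S,T)$, form $T'\subseteq T$ by selecting:

- a type containing $\varphi_0$;
- a type containing $\psi$, for each true $\langle U\rangle\psi\in\Sigma$;
- for each triple $\theta,\eta,\zeta$, one type for each combination of their patterns that occurs in $T$.

All label sets $\Lambda$ are unchanged and all state perspectives are $U$, so (C1)–(C3) are preserved.

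By $(\dagger)$, a set $Y\in\mathcal Y_\theta$ and its restriction to $T'$ give the same pairs of a label and a value, for every $\eta$. By induction, a sequence of operators evaluated over $T'$ yields the restriction of its result over $T$. Both results contain the same values, so (C4) is preserved. ∎

The lower bound follows the hardness of conformant planning [10]. We include a direct reduction.

**Proposition 15.** *If $\mathrm{SE}\in\mathcal N$, satisfiability for $\mathcal L$ is ExpSpace-hard.*

*Proof.* The following problem is ExpSpace-complete [5]. Given a finite set of tiles, compatibility relations $\mathrm{Hor}$ and $\mathrm{Ver}$, tiles $b_0,b_1$, and $n$ in unary, decide whether some rectangle of width $2^n$ has a tiling with first cell $b_0$ and last cell $b_1$.

Consider a deterministic system with tiles as actions and states $(x,y,h,z)$. Here $x,y<2^n$ are the current column and a watched column, while $h,z$ are tiles or blank. Action $b$ is enabled iff:

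- $b=b_0$, if $h$ is blank;
- $\mathrm{Hor}(h,b)$, if $x\ne0$;
- $\mathrm{Ver}(z,b)$, if $x=y$ and $z$ is not blank.

It leads to $(x+1\bmod 2^n,y,b,z')$, where $z'=b$ if $x=y$, and $z'=z$ otherwise. Let $\mathit{start}$ say that $x=0$ and $h,z$ are blank. Let $\mathit{goal}$ say that $x=0$ and $h=b_1$. A plan takes all start states to goal states iff it lists a solution row by row.

Using binary encodings, a polynomial-size formula $\gamma$ says, under $[U]$, that every state encodes a tuple, and that each enabled action has successors, all encoding the next tuple. A solution witnesses $\kappa=\mathsf{Kh}^{\mathrm{SE}}_{U,\mathrm{id}}(\mathit{start},\mathit{goal})$ in every model of $\gamma$. If there is no solution, the system itself, with all other actions empty, satisfies $\gamma\wedge\neg\kappa$. So this formula is satisfiable iff there is no solution. Since ExpSpace is closed under complement, the result follows. ∎

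We can now prove the main result.

**Theorem 16.** *For every finite set of agents and every finite set $\mathcal N$ of regular notions, satisfiability is:*

1. *NP-complete for $\mathcal L_{\mathrm{gl}}$;*
2. *in ExpTime for $\mathcal L_{\mathrm{ep}}$, and ExpTime-complete if there are at least two agents;*
3. *in ExpSpace for $\mathcal L$, and ExpSpace-complete if $\mathrm{SE}\in\mathcal N$.*

*Proof.* For (1), guess a repertoire signature and a small set of types, and apply Propositions 13 and 14.

For (2) and (3), observe that if $t$ satisfies (C1)–(C4) in $T$, it does so in every larger set of pairwise $\to_U$-related types. Indeed, paths remain available, and the sets $[t]_e$, Win, Lose and Sep grow. So does the result of each fixed sequence of operators.

For each repertoire signature and each $\to_U$-class of types, repeatedly delete types that violate a condition. By the observation, no type of a certificate within that class is deleted. Accept if some final set has a type containing $\varphi_0$. There are exponentially many types, so Proposition 13 gives both upper bounds. Theorem 12 gives correctness.

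The lower bounds come from propositional logic, from two-agent S5 with common knowledge [9], and from Proposition 15. ∎

A public announcement $[!\xi]\psi$ says that, if $\xi$ holds, then $\psi$ holds after all $\neg\xi$-states are deleted. The repertoire is unchanged.

**Corollary 17.** *Satisfiability for $\mathcal L_{\mathrm{gl}}$ with public announcements is NP-complete.*

*Proof.* For $N\in\mathcal N$, define a notion $N^r$ with an extra argument $\chi$ and an extra value $\mathit{out}$. At $\neg\chi$-states the value is $\mathit{out}$, and $\{\mathit{out}\}$ counts as success. Elsewhere $N^r$ behaves as $N$, ignoring successors with value $\mathit{out}$.

Define $\psi^\chi$ by leaving atoms unchanged, commuting with Boolean connectives, and putting
$$(\langle U\rangle\psi)^\chi=\langle U\rangle(\chi\wedge\psi^\chi),\qquad([!\xi]\psi)^\chi=\xi^\chi\to\psi^{\chi\wedge\xi^\chi},$$
$$\mathsf{Kh}^N_{U,f}(\varphi_1,\dots,\varphi_k)^\chi=\mathsf{Kh}^{N^r}_{U,f}(\chi,\varphi_1^\chi,\dots,\varphi_k^\chi).$$
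By induction, $\psi^\chi$ holds at a $\chi$-state iff $\psi$ holds there in the restriction to $\chi$. Each occurrence of a subformula is translated once, so $\psi^\top$ has linearly many distinct subformulas. Apply Theorem 16. ∎

### 3.4 Axiomatization

Certificates also yield completeness proofs. Consider the fragment with all programs and the modalities $\mathsf{Kh}_e=\mathsf{Kh}^{\mathrm{SE}}_{e,\mathrm{id}}$. Its system has modus ponens, necessitation for $[U]$, and the axioms below. EMP and the global cases of INTRO and COMP are Wang's [22].

| Name | Axiom |
|---|---|
| BASE | substitution instances of valid $\mathsf{Kh}$-free formulas |
| INTRO | $\eta\to[e]\eta$ and $\neg\eta\to[e]\neg\eta$, for $\eta=\mathsf{Kh}_e(\psi,\varphi)$ |
| EMP | $[U](\psi\to\varphi)\to\mathsf{Kh}_U(\psi,\varphi)$ |
| ACT | $\mathsf{Kh}_U(\langle a\rangle\top\wedge[a]\varphi,\varphi)$ |
| COMP | $\mathsf{Kh}_e(\psi,\chi)\wedge\mathsf{Kh}_U(\chi,\varphi)\to\mathsf{Kh}_e(\psi,\varphi)$ |
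| PRE | $[e](\chi\to\psi)\wedge\mathsf{Kh}_{e'}(\psi,\varphi)\to\mathsf{Kh}_e(\chi,\varphi)$, for $e\le e'$ |
| BOT | $\mathsf{Kh}_e(\psi,\bot)\to\neg\psi$ |

**Theorem 18.** *A formula of this fragment is valid iff it is derivable.*

*Proof.* Soundness is immediate. The witnesses for EMP, ACT and COMP are $\epsilon$, $a$ and a concatenation.

Let $\varphi_0$ be consistent. We may assume $\langle a\rangle\top\in\Sigma$ for each named $a$. Identify a truth assignment to $\Sigma$ with the conjunction of its literals, and a set of assignments with their disjunction. Choose a consistent assignment containing $\varphi_0$. Let $\gamma$ be the conjunction of its literals on $\langle U\rangle$- and $\mathsf{Kh}_U$-formulas, and let $T$ contain all consistent assignments extending $\gamma$.

Take any repertoire, and give every true $\mathsf{Kh}$-formula the signature of $\{b\}$, for a fixed action $b$. The members of $T$ are then types. By Theorem 12, it suffices to check (C1)–(C4). All derivations below are under the assumption $\gamma$. Necessitation remains available because $\gamma\to[U]\gamma$ is derivable.

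Let $\beta$ say, under $[U]$, that $T$ and the INTRO instances for $\Sigma$ hold. It is derivable. Treat $\mathsf{Kh}$-formulas as propositional symbols. In any model of $\beta$, all types lie in $T$ and edges map to edges between types. Each $t\wedge\beta$ is consistent, so by BASE it has such a model. This proves (C1). BASE also gives
$$t\to[e]\,[t]_e,\qquad t\to[a]\{t'\in T\mid t\to_a t'\}.\tag{2}$$

For (C2), suppose $\mathsf{Kh}_e(\psi,\chi)\in t$. If $\psi\notin t$, every tree succeeds. Otherwise we only need a type containing $\chi$. If there were none, EMP and COMP would give $\mathsf{Kh}_e(\psi,\bot)$ from $t$, contradicting BOT. Condition (C3) is vacuous.

For (C4), let $\theta=\mathsf{Kh}_e(\psi,\varphi)$. Let $X(Y)$ be the set of types that do not occur in $Y$ with a value whose second component is 0. By (C1), (C2) and induction, every type occurs in every $Y\in\mathcal Y_\theta$. We prove by induction that $\mathsf{Kh}_U(X(Y),\varphi)$ is derivable for all such $Y$.

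- The set $X(Y_\epsilon)$ consists of the types containing $\varphi$, and $X(O_*(Y))$ is empty. Use EMP.
- Let $t'\in X(O_a(Y))$. In the definition of $O_a$, take for $B$ all pairs in $Y$ whose types are $a$-successors of $t'$. It follows that $t'$ has successors and that all lie in $X(Y)$. By (2), $t'\to\langle a\rangle\top\wedge[a]X(Y)$ is derivable. Use ACT, PRE and COMP.
- Let $O$ be the operator for $\eta=\mathsf{Kh}_{e'}(\psi',\chi')$, and let $t'\in X(O(Y))$. The tree without children shows that $\psi'\in t'$. The trees with one child show that every type containing $\chi'$ lies in $X(Y)$. Hence, if $X(O(Y))\ne\varnothing$, PRE gives $\mathsf{Kh}_U(\chi',\varphi)$. Then COMP and PRE give
$$\eta\to\mathsf{Kh}_{e'}(X(O(Y)),\varphi).\tag{3}$$
If $X(O(Y))$ is empty, (3) follows from EMP and PRE. For a true global $\eta$, this is the induction step.

Now let $\theta\notin t$. If $Y$ did not refute $\theta$ at $t$, every type in $[t]_e$ containing $\psi$ would lie in $X(Y)$. By (2) and PRE we would derive $t\to\theta$, contradicting consistency. For $\eta\in t$ with $e\le e'$, the same argument applies to $O(Y)$, using (3). ∎

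### 3.5 Comparing knowing how and ability

Step 2 refutes each plan at its own new state. This is possible because an epistemic class can always be enlarged. It is impossible for plain ability, where only the current state counts. Using weak executability, define
$$M,w\models\mathsf{Can}\,\varphi\quad\text{iff}\quad\text{for some }\sigma,\ R_\sigma(w)\text{ is non-empty and contains only }\varphi\text{-states},$$
where $R_\sigma$ is the composition of the relations along $\sigma$.

A *helix* for a tile system consists of an even $n\geq2$ and a sequence of tiles $s_1s_2\cdots$ with $\mathrm{Hor}(s_i,s_{i+1})$ and $\mathrm{Ver}(s_i,s_{i+n})$ for all $i$.

**Lemma 19.** *It is undecidable whether a tile system has a helix.*

*Proof.* It is undecidable whether a tile system tiles some torus [8]. Given a system, form new tiles $(b,r,m)$, where $b,r$ are old tiles, $m\in\{0,1\}$, and $b=r$ if $m=1$. The mark $m=1$ starts a row, and $r$ remembers the row's first tile.

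Let $(b',r',m')$ follow $(b,r,m)$ horizontally if either $m'=0$, $r'=r$ and $\mathrm{Hor}(b,b')$, or $m'=1$ and $\mathrm{Hor}(b,r)$. Vertically, require $\mathrm{Ver}(b,b')$ and $m=m'$. A torus tiling, doubled in width and read row by row, gives a helix.

Conversely, a helix repeats some window of $n$ tiles, so we may take it periodic and indexed by $\mathbb Z$. Put the first component of $s_{x+ny}$ at position $(x,y)$. If there are no marks, this is a doubly periodic tiling. Otherwise, for consecutive marked positions $i<i'$, the columns $i,\dots,i'-1$ tile a cylinder periodically. Both cases give a torus tiling. ∎

The next reduction simulates a queue that may lose letters. As with lossy counter machines [18], a bound on the length forces the losses to stop.

**Theorem 20.** *Satisfiability for PDL with $[U]$ and $\mathsf{Can}$ is undecidable.*

*Proof.* Use the tiles and one further symbol $z$ as actions, and two propositional symbols $\mathsf c,\mathsf o$. Let $\nu=(\bigcup_b b);\neg\mathsf c?$, where $b$ ranges over tiles, and let $E=(\nu;\nu)^*$. Take the conjunction of $\mathsf c\wedge\langle\nu;\nu;E;z\rangle\top$ with the following formulas under $[U]$, for all tiles $b,b'$:

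- (i) $\mathsf c\to\neg\mathsf{Can}\,\mathsf o$;
- (ii) $\mathsf c\to[E;z]\mathsf o$;
- (iii) $[b;\mathsf c?;E;b';\neg\mathsf c?]\big(\langle z\rangle\neg\mathsf o\to\bigvee_{b''}\langle b'';\neg\mathsf c?;z\rangle\top\big)$, where $b''$ ranges over tiles with $\mathrm{Hor}(b',b'')$ and $\mathrm{Ver}(b,b'')$.

We show that this formula is satisfiable iff there is a helix.

Suppose it has a model. Say that a $\mathsf c$-state *carries* $b_1\cdots b_n$, with $n\ge2$ even, if this word labels a path from it through $\neg\mathsf c$-states, the last of which has a $z$-successor. The initial state carries some word.

If a state carries $b_1\cdots b_n$, then by (i) some execution of $b_1\cdots b_nz$ from it ends in $\neg\mathsf o$. Let $l\le n$ be the position of the last $\mathsf c$-state before the $z$-step of this execution. By (ii), $n-l$ is odd, so $l$ is odd and $1\le l<n$. By (iii), the state at position $l$ carries $b_{l+1}\cdots b_nb''$, for some $b''$ with $\mathrm{Hor}(b_n,b'')$ and $\mathrm{Ver}(b_l,b'')$.

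Iterate this step. The lengths never increase, so eventually they are constant and $l=1$ always. The tiles appended from then on form a helix.

Conversely, take a helix. Create $\mathsf c$-states $x_0,x_1,\dots$, with an $s_{g+1}$-edge from $x_g$ to $x_{g+1}$. From each $x_g$, add a path labeled $s_{g+1}\cdots s_{g+n}$ through new states $y_{g,1},\dots,y_{g,n}$. Add $z$-edges from $y_{g,n}$ and $y_{g,n-1}$ to two different dead ends. Make $\mathsf o$ true only at dead ends of the first kind, and $\mathsf c$ only at the $x_g$.

The initial conjunct, (ii) and (iii) hold by inspection. A plan leading from $x_g$ to an $\mathsf o$-state passes through some $y_{h,n}$. The same plan leads through $y_{h+1,n-1}$ to a $\neg\mathsf o$-state, so (i) holds. ∎

## 4 Final Remarks

The low complexity of knowing how over linear plans does not depend on strong executability. The global logic is NP-complete for every regular notion of success, including its group versions. Adding knowing that and named actions preserves decidability, although the finite model property may be lost. The proof rests on two features of the semantics: each witness can have its own actions, and each failing plan can have its own counterexample. Theorem 20 shows that the second cannot be dropped.

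**Future work.** First, our construction needs infinitely many actions and imposes no interaction, such as perfect recall, between actions and knowledge. It does not cover adaptive strategies either. An analogue of Theorem 16 for regular notions over branching plans would connect it with [7, 15, 17].

Second, the agents and notions are fixed in Theorem 16. We have not determined the complexity when they are part of the input.

Finally, Theorem 18 treats strong executability without uncertainty over plans. Which regular notions admit finitely many axiom schemes over the $\mathsf{Kh}$-free logic remains open.
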